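# A zero–two law for finite-rank approximation of von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajczok and Skalski proved that a non-injective von Neumann algebra of a compact quantum group of Kac type has the matrix ε-separation property for every ε < 1. We prove that every non-injective von Neumann algebra has the stronger, scalar, ε-separation property for every ε < 2. The constant 2 is optimal. The same law holds for the Haagerup property and for nuclearity. The main tool is an extension to completely positive maps of the Kadison–Ringrose theorem on automorphisms at distance less than 2 from the identity. We also compute the exact error of approximation by finite-rank maps of prescribed completely bounded norm.

## 1. Introduction

All algebras are nonzero, and no separability is assumed. CP, CCP and UCP mean completely positive, contractive CP and unital CP. For a bounded net $(\Phi_i)$ of linear maps on a von Neumann algebra $M$, put
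$$
\operatorname{err}(\Phi_i)=\sup\Big\{\limsup_i|\omega(x-\Phi_i(x))| : x\in M,\ \omega\in M_*,\ \|x\|=\|\omega\|=1\Big\}.
$$
For maps on a C\*-algebra $A$ we use the same definition with $\omega\in A^*$. A net of contractions has error at most 2.

Following [KS], $M$ has the **ε-separation property** if every net of normal finite-rank UCP maps on $M$ has error greater than $\varepsilon$. The formally weaker **matrix ε-separation property** allows $x\in M\bar\otimes B(L)$ and $\omega\in(M\bar\otimes B(L))_*$ for a Hilbert space $L$, with $\Phi_i\otimes\mathrm{id}$ in place of $\Phi_i$. These properties are defined in [KS] for $\varepsilon<1$. We use the same definitions for all $\varepsilon>0$.

### Previously known results

Krajczok and Skalski [KS, Section 4] proved the following.

1. Every non-injective $M$ has the ε-separation property for *some* $\varepsilon>0$.
2. If $\mathbb G$ is a compact quantum group of Kac type and $L^\infty(\mathbb G)$ is non-injective, then $L^\infty(\mathbb G)$ has the *matrix* ε-separation property for all $\varepsilon<1$. This is their Theorem B.
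3. If moreover the irreducible representations of $\mathbb G$ have dimension at most $d$, the scalar property holds for $\varepsilon<1/d$. For non-injective von Neumann algebras of discrete groups this gives all $\varepsilon<1$.
4. The analogue of (2) holds for the Haagerup property.

They asked whether the scalar and matrix properties are equivalent, whether they are equivalent to non-injectivity, and whether they depend on $\varepsilon$ [KS, Questions 4.9 and 4.10]. They also asked for versions for the Haagerup property and the completely bounded approximation property. To my knowledge, (1)–(4) are the best recorded results on these questions.

Older theorems bear on the range $\varepsilon<1$. Christensen–Sinclair [CS1] and Pisier [P] proved that a von Neumann algebra which is the range of a completely bounded projection on $B(H)$ is injective. When the matrix error is less than 1, one can obtain such a projection by inverting a cluster point of the net. This method is unavailable for errors between 1 and 2, where a cluster point need not be invertible.

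### New results

**Theorem A.** *Let $M$ be a non-injective von Neumann algebra and let $\delta>0$. There are projections $p_1,\dots,p_n\in M$, normal states $\omega_k$ with $\omega_k(p_k)=1$, and weights $t_k\ge0$ with sum 1, such that*
$$
\sum_{k=1}^n t_k\,\omega_k(\Phi(p_k))<\delta \tag{1}
$$
*for every finite-rank CCP map $\Phi:M\to M$, normal or not. Every net of finite-rank UCP maps on $M$ has error exactly 2.*

*Consequently, for every von Neumann algebra and every $\varepsilon\in(0,2)$, the ε-separation property, the matrix ε-separation property and non-injectivity are equivalent.*

This answers both questions of [KS]. The range of $\varepsilon$ is optimal, since no algebra has the 2-separation property. For $1\le\varepsilon<2$ the result goes beyond [KS] even for group von Neumann algebras.

Let $\varphi$ be a normal semifinite faithful weight on $M$. Call a normal CP map $\theta:M\to M$ **φ-compact** if $\varphi\circ\theta\le c\varphi$ for some $c>0$ and the induced operator $x\varphi^{1/2}\mapsto\theta(x)\varphi^{1/2}$ on $L^2(M,\varphi)$ is compact.

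**Theorem B.**

*(i) If $M$ does not have the Haagerup approximation property, then for every $\delta>0$ there are $p_k,\omega_k,t_k$ as above such that (1) holds for all φ-compact CCP maps. Every net of φ-compact UCP maps has error 2.*

*(ii) On a non-nuclear unital C\*-algebra, every net of finite-rank UCP maps has error 2.*

Both theorems follow from a statement about a single map.

**Theorem C.** *Let $\Phi:M\to M$ be a CP map, not necessarily normal, and let $\delta>0$. Suppose that*
$$
p\Phi(p)p\ge\delta p\qquad\text{for every projection }p\in M. \tag{2}
$$
*Then there is a family $(a_j)$ in $M$ with $\delta1\le\sum_ja_j^*a_j\le\Phi(1)$ such that $x\mapsto\Phi(x)-\sum_ja_j^*xa_j$ is CP.*

*In particular, this holds with $\delta=1-\frac12\|\Phi-\mathrm{id}\|$ whenever $\Phi$ is UCP and $\|\Phi-\mathrm{id}\|<2$.*

The norm here is the ordinary norm. For automorphisms one recovers the Kadison–Ringrose innerness theorem [KR1]. Bhat and Sumesh [BS, Section 4] showed that the bimodule of a CP map contains the trivial bimodule if its Bures distance from the identity is less than 1. For unital maps their hypothesis implies $\|\Phi-\mathrm{id}\|_{cb}<2$. We obtain their conclusion from (2) alone; see Remark 3.3.

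Finally, let $\Lambda(M)\in[1,\infty]$ be the Cowling–Haagerup constant. It is the infimum of those $C$ for which $\mathrm{id}_M$ is a point-weak\* limit of normal finite-rank maps of cb norm at most $C$. For a C\*-algebra $A$, define $\Lambda(A)$ using finite-rank maps and point-norm limits.

**Theorem D.** *For every von Neumann algebra $M$ and every $C>0$,*
$$
\inf\ \operatorname{err}(\Phi_i)=\max\Big\{0,\ 1-\frac{C}{\Lambda(M)}\Big\},
$$
*where the infimum is over nets of normal finite-rank maps with $\|\Phi_i\|_{cb}\le C$, and $C/\infty=0$. The same formula holds for finite-rank maps on a C\*-algebra $A$, with $\Lambda(A)$.*

Thus a net as in Theorem D with scalar error less than 1 already forces the (weak\*) completely bounded approximation property. The zero net shows that the threshold 1 is sharp.

### Background used

We use comparison theory of projections and Dixmier's averaging theorem [KR2], and the theorems of Stinespring and Arveson. We also use the following standard facts, for which see [BO].

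- Every completely bounded map from a C\*-algebra to $B(H)$ has the form $V^*\pi(\cdot)W$, with $\pi$ a \*-representation and $V,W$ bounded.
- $M$ is injective if and only if $M'$ is injective, if and only if $\mathrm{id}_M$ is a point-weak\* limit of normal finite-rank UCP maps.
- $A$ is nuclear if and only if $A^{**}$ is injective.

Theorem B(i) also uses two results of [OOT], stated in its proof.

## 2. An averaging lemma

Call a von Neumann algebra **tame** if it is the direct sum of a finite algebra and a σ-finite type III algebra, where either summand may be absent.

Every $M$ has an increasing net of projections $e\uparrow1$ with $eMe$ tame. Indeed, take the sums of a finite projection in the semifinite summand and a σ-finite projection in the type III summand.

**Lemma 2.1.** *Let $N$ be tame and $0\ne a\in N_+$. There are isometries $w_1,\dots,w_m\in N$, weights $t_k\geq 0$ with sum 1, a nonzero central projection $z$, and $c>0$, such that $\sum_kt_kw_k^*aw_k\ge cz$.*

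*Proof.* It suffices to work in a summand on which $a$ is nonzero, extending isometries by the unit of the other summand.

Suppose $N$ is finite. The centre-valued trace $\tau(a)$ is nonzero, so $\tau(a)\ge2cz$ for some $c>0$ and some nonzero central projection $z$. Dixmier's theorem gives a convex combination $b$ of unitary conjugates of $a$ with $\|b-\tau(a)\|\le c$. Then $b\ge bz\ge cz$.

Suppose $N$ is σ-finite of type III. Choose $c>0$ and a nonzero projection $q$ with $a\ge cq$. Then $q$ is equivalent to its central support $z$, say $v^*v=z$ and $vv^*=q$. The isometry $w=v+1-z$ satisfies $w^*aw\ge cz$. ∎

The next lemma is a variant of the Christensen–Sinclair averaging of completely bounded maps to module maps [CS2]. It is also related to Marrakchi's weak relative Dixmier theorem [M], and like those results it rests on a minimality argument. We average only over single isometries. This is what will let us work without matrix norms.

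**Lemma 2.2.** *Let $N\subset B(H)$ be tame and let $\pi:N\to B(K)$ be a unital \*-representation, not necessarily normal. Let $\mathcal V\subset B(H,K)$ satisfy $\pi(N)\mathcal V\subset\mathcal V$, with $\mathcal VH$ total in $K$. Suppose $W\in B(H,K)$ satisfies $V^*W\in N$ for all $V\in\mathcal V$. Then the weak\*-closed convex hull of*
$$
\{\pi(w^*)Ww : w\in N,\ w^*w=1\}
$$
*contains an operator $T$ with $\pi(x)T=Tx$ for all $x\in N$.*

*Proof.* For an isometry $w\in N$ put $\alpha_w(S)=\pi(w^*)Sw$. These maps are weak\*-continuous, and $\alpha_v\alpha_w=\alpha_{wv}$. So the hull is compact, convex and invariant under all $\alpha_w$.

Every $S$ in the hull satisfies $V^*S\in N$ for all $V\in\mathcal V$, because $V^*\alpha_w(W)=(\pi(w)V)^*Ww$. By Zorn's lemma, the hull contains a minimal nonempty compact convex invariant set $\mathcal C$.

For a central projection $z\in N$, the function $S\mapsto\|Sz\|$ is convex and weak\* lower semicontinuous, and it does not increase under any $\alpha_w$. Its sublevel sets in $\mathcal C$ are therefore compact, convex and invariant. By minimality it has a constant value $r_z$ on $\mathcal C$.

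Suppose $S_1\ne S_2$ belong to $\mathcal C$. Put $R=(S_1+S_2)/2$ and $D=(S_1-S_2)/2$. By totality, $V^*D\neq0$ for some $V\in\mathcal V$. Then
$$
a=\|V\|^{-2}(V^*D)^*(V^*D)
$$
is a nonzero positive element of $N$, and $a\le D^*D$. Choose $w_k,t_k,z,c$ for $a$ by Lemma 2.1. The identity $R^*R+D^*D=\frac12(S_1^*S_1+S_2^*S_2)$ gives
$$
zR^*Rz\le r_z^2z-az .
$$
Let $Q=\sum_kt_k\alpha_{w_k}(R)\in\mathcal C$. By operator convexity of $S\mapsto S^*S$, and since $\pi(w_kw_k^*)\le1$,
$$
zQ^*Qz\le\sum_kt_k\,w_k^*\,zR^*Rz\,w_k\le(r_z^2-c)z .
$$
This contradicts $\|Qz\|=r_z$.

So $\mathcal C=\{T\}$. Invariance gives $\pi(u)T=Tu$ for all unitaries $u\in N$, and these span $N$. ∎

## 3. Proof of Theorem C

Let $M\subset B(H)$, and let $\pi:M\to B(K)$ be a unital \*-representation, not necessarily normal. By a **module** we mean a weak\*-closed subspace $Y\subset B(H,K)$ such that
$$
\pi(M)YM\subset Y,\qquad S_1^*S_2\in M\quad(S_1,S_2\in Y).
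$$
An element $T\in Y$ is an **intertwiner** if $\pi(x)T=Tx$ for all $x\in M$. In that case $T^*\pi(x)=xT^*$, so $T^*T$ is central in $M$ and $TT^*$ commutes with $\pi(M)$.

**Lemma 3.1.** *Let $Y$ be a module with no nonzero intertwiner. Let $f\in M$ be a projection with $fMf$ tame, and let $S\in\pi(f)Yf$. Then $0$ lies in the weak\*-closed convex hull of*
$$
\{\pi(w^*)Sw : w\in fMf,\ w^*w=f\}.
$$

*Proof.* Put $Y_f=\pi(f)Yf$, a weak\*-closed subspace of $Y$. Apply Lemma 2.2 to $fMf\subset B(fH)$, with $\mathcal V=Y_f$ and with $\pi|_{fMf}$ acting on the closed span of $Y_fH$. The hull contains some $T\in Y_f$ with $\pi(x)T=Tx$ for $x\in fMf$. We show that $T=0$.

The element $T^*T$ is central in $fMf$. Hence, for finitely many $x_i\in M$ and $\xi_i\in fH$,
$$
\Big\|\sum_i\pi(x_i)T\xi_i\Big\|^2=\sum_{i,j}\langle T^*T\,fx_j^*x_if\,\xi_i,\xi_j\rangle\le\|T\|^2\Big\|\sum_ix_i\xi_i\Big\|^2 .
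$$
Let $z$ be the central support of $f$. By this estimate, $\sum x_i\xi_i\mapsto\sum\pi(x_i)T\xi_i$ defines a bounded operator $\widetilde T$ on $zH$. Extend it by zero on $(1-z)H$. Then $\pi(x)\widetilde T=\widetilde Tx$ for all $x\in M$, and $\widetilde Tf=T$.

For $x,y\in M$ we have $\widetilde Txfy=\pi(x)Ty\in Y$. The span of $MfM$ is weak\*-dense in $Mz$, so $\widetilde T=\widetilde Tz\in Y$. By hypothesis $\widetilde T=0$, and hence $T=0$. ∎

The next proposition replaces an average by a single projection. It is in the spirit of Connes's characterization of properly outer automorphisms and of Popa's local quantization principle.

**Proposition 3.2.** *Let $Y$ be a module with no nonzero intertwiner. Let $S\in Y$, let $e\in M$ be a nonzero projection, and let $\eta>0$. There are a projection $p\le e$ in $M$ and a unit vector $\xi\in pH$ with $\|\pi(p)S\xi\|^2<\eta$.*

*Proof.* We may assume $\|S\|\le1$.

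**Case 1: $e$ dominates a nonzero abelian projection $f$.** Fix a unit vector $\xi_0\in fH$. Weak and norm closures of convex subsets of $K$ agree. So Lemma 3.1, applied to $\pi(f)Sf$, gives a finite convex combination
$$
R=\sum_kt_k\pi(u_k^*)Su_k\qquad\text{with}\qquad\|R\xi_0\|^2<\eta,
$$
where the $u_k$ are unitaries of $fMf$.

After a small norm perturbation, we may assume that all $u_k$ are linear combinations of orthogonal projections $p_1,\dots,p_m\in fMf$ with sum $f$. Then $\pi(p_l)Rp_l=\pi(p_l)Sp_l$. Since $R^*R$ lies in the abelian algebra $fMf$,
$$
\sum_l\|\pi(p_l)Sp_l\xi_0\|^2\le\sum_l\|Rp_l\xi_0\|^2=\|R\xi_0\|^2<\eta\sum_l\|p_l\xi_0\|^2 .
$$
So some $l$ satisfies $\|\pi(p_l)Sp_l\xi_0\|^2<\eta\|p_l\xi_0\|^2$. Take $p=p_l$ and $\xi=p_l\xi_0/\|p_l\xi_0\|$.

**Case 2: $eMe$ has no type I summand.** Fix $n$ with $3/n<\eta$. Choose a nonzero projection $e_0\le e$ such that $e_0Me_0$ is of type II$_1$ or is σ-finite of type III. Split $e_0$ into $n$ orthogonal equivalent projections, and let $f$ be one of them. Then $fMf$ is tame, and there are $s_1,\dots,s_n\in M$ with
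$$
s_i^*s_j=\delta_{ij}f,\qquad s_is_i^*\le e .
$$
Fix a unit vector $\xi_0\in fH$.

We choose isometries $w_1,\dots,w_n$ of $fMf$ successively, writing
$$
v_i=s_iw_i,\qquad y_i=\pi(v_i^*)Sv_i\xi_0 .
$$
Apply Lemma 3.1 to $\pi(s_i^*)Ss_i\in\pi(f)Yf$. It shows that $0$ is in the closed convex hull of the possible values of $y_i$. We can therefore choose $w_i$ so that
$$
\operatorname{Re}\langle y_i,\ y_1+\dots+y_{i-1}\rangle\le\tfrac12 .
$$
Since $\|y_i\|\le1$, induction gives
$$
\|y_1+\dots+y_n\|^2\le2n. \tag{3}
$$
We also have $v_i^*v_j=\delta_{ij}f$, so $\sum_iv_iv_i^*\le e$. Hence
$$
\sum_{i,j}\|\pi(v_i^*)Sv_j\xi_0\|^2\le\sum_j\|Sv_j\xi_0\|^2\le n. \tag{4}
$$

For $\zeta\in\mathbb T^n$ put $v_\zeta=n^{-1/2}\sum_i\zeta_iv_i$. Then $v_\zeta^*v_\zeta=f$ and $v_\zeta v_\zeta^*\le e$. Moreover,
$$
\pi(v_\zeta^*)Sv_\zeta\xi_0=\frac1n\sum_iy_i+\frac1n\sum_{i\ne j}\bar\zeta_i\zeta_j\,\pi(v_i^*)Sv_j\xi_0 .
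$$
The functions $1$ and $\bar\zeta_i\zeta_j$ $(i\ne j)$ are orthonormal for the Haar probability measure on $\mathbb T^n$. By (3) and (4),
$$
\int_{\mathbb T^n}\|\pi(v_\zeta^*)Sv_\zeta\xi_0\|^2\,d\zeta\le\frac{2n+n}{n^2}<\eta .
$$
Choose $\zeta$ at which the integrand is less than $\eta$. Put $p=v_\zeta v_\zeta^*$ and $\xi=v_\zeta\xi_0$. Then $\xi$ is a unit vector in $pH$, and $\|\pi(p)S\xi\|^2=\|\pi(v_\zeta^*)Sv_\zeta\xi_0\|^2<\eta$. ∎

**Proof of Theorem C.** Write $\Phi(x)=W^*\pi(x)W$ with $\pi$ unital. Let $X$ be the weak\*-closed span of $\pi(M)WM$. We have
$$
(\pi(x)Wy)^*\pi(x')Wy'=y^*\Phi(x^*x')y'\in M .
$$
Passing to limits in one variable at a time shows that $X$ is a module.

Choose a maximal family $(U_j)$, possibly empty, of nonzero partial isometries in $X$ that are intertwiners and have mutually orthogonal ranges. The projection $P=\sum_jU_jU_j^*$ commutes with $\pi(M)$. For $S\in X$ we have $PS=\sum_jU_j(U_j^*S)\in X$. Therefore
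$$
Y=(1-P)X=\{S\in X:PS=0\}
$$
is a module.

The module $Y$ has no nonzero intertwiner $T$. Otherwise $|T|$ would be central, and the partial isometry in the polar decomposition of $T$, namely the strong limit of $T(|T|+1/m)^{-1}$, would be a nonzero intertwiner in $Y$. This would contradict maximality.

Put $a_j=U_j^*W\in M$ and $S=(1-P)W\in Y$. Since $U_j^*\pi(x)=xU_j^*$,
$$
\Phi(x)=W^*P\pi(x)W+S^*\pi(x)S=\sum_ja_j^*xa_j+S^*\pi(x)S, \tag{5}
$$
where the sum converges strongly. The last term is CP, and $h:=\sum_ja_j^*a_j\le\Phi(1)$. It remains to prove $h\ge\delta1$.

If this fails, there are $\eta>0$ and a nonzero spectral projection $e$ of $h$ with $ehe\le(\delta-\eta)e$. Choose $p\le e$ and $\xi\in pH$ by Proposition 3.2. Then (2) and (5) give
$$
\delta\le\langle\Phi(p)\xi,\xi\rangle\le\langle h\xi,\xi\rangle+\|\pi(p)S\xi\|^2<(\delta-\eta)+\eta,
$$
a contradiction.

Finally, suppose $\Phi$ is UCP. For each projection $p$,
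$$
2\|\Phi(p)-p\|=\|(\Phi-\mathrm{id})(2p-1)\|\le\|\Phi-\mathrm{id}\| .
$$
So (2) holds with $\delta=1-\frac12\|\Phi-\mathrm{id}\|$. ∎

**Remark 3.3.** The lower bound in Theorem C is optimal. On $\mathbb C^2$, let $\sigma$ be the flip and $\Phi=\delta\,\mathrm{id}+(1-\delta)\sigma$, with $0<\delta\le1$. Then $\|\Phi-\mathrm{id}\|=2-2\delta$, and testing on the two minimal projections forces $\sum a_j^*a_j\le\delta1$.

In the proof above, the central projections $z_j=U_j^*U_j$ have supremum 1, because $a_j=z_ja_j$ and $h\geq\delta 1$. Choose orthogonal central projections $z_j'\le z_j$ with sum 1. Then $U=\sum_jU_jz_j'$ is an isometric intertwiner in $X$, so the bimodule $X$ of $\Phi$ contains the trivial bimodule.

If $\Phi$ is an automorphism, we may take $\pi=\Phi$, $W=1$ and $X=M$. Then $UU^*$ is central and equivalent to 1, so $U$ is a unitary implementing $\Phi$.

## 4. Proofs of Theorems A and B

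Let $M\subset B(H)$, and let $B\subset M$ be a weak\*-dense C\*-subalgebra containing 1. For a CP map $\Phi:B\to M$, define a map on the algebraic tensor product by
$$
\mu_\Phi:B\odot M'\to B(H),\qquad\mu_\Phi(x\otimes y)=\Phi(x)y .
$$
For $t=\sum_kx_k\otimes y_k$ we have
$$
\mu_\Phi(t^*t)=\sum_{k,l}y_k^*\Phi(x_k^*x_l)y_l\ge0. \tag{6}
$$
For maps defined on $M$, the symbol $\mu_\Phi$ refers to the restriction to $B$. The map $\mu=\mu_{\mathrm{id}}$ is a \*-homomorphism.

Given a C\*-seminorm $\gamma$ on $B\odot M'$, put
$$
\mathcal F_\gamma=\{\Phi:M\to M\ \text{CP} : \|\mu_\Phi(t)\|\le\gamma(t)\text{ for all }t\in B\odot M'\}.
$$
This is a convex, point-weak\* closed set of contractions containing 0. In particular it is compact.

**Proposition 4.1.** *Suppose $\mathrm{id}\notin\mathcal F_\gamma$, and let $\delta>0$. There are $p_k,\omega_k,t_k$ as in Theorem A such that (1) holds for all $\Phi\in\mathcal F_\gamma$. Every net of unital maps in $\mathcal F_\gamma$ has error 2.*

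*Proof.* **Step 1: no $\Phi\in\mathcal F_\gamma$ satisfies (2).** Suppose one does, and take $(a_j)$ from Theorem C. The $a_j$ commute with $M'$. Applying (6) to the CP map $\Phi-\sum_ja_j^*(\cdot)a_j$ therefore gives
$$
\sum_ja_j^*\mu(t^*t)a_j\le\mu_\Phi(t^*t)\le\gamma(t)^2 1 .
$$
So $\|\mu(t)a_j\|\le\gamma(t)$ for all $t$ and $j$.

The vectors $\mu(s)a_j\xi$, with $s\in B\odot M'$, $\xi\in H$ and $j$ arbitrary, are total in $H$. Indeed, their closed span is invariant under $M$ and $M'$, so it equals $zH$ for a central projection $z$. Then $(1-z)a_j=0$ for all $j$, and $\sum a_j^*a_j\ge\delta1$ forces $z=1$.

Fix $t$. For all $m\geq 1$,
$$
\|\mu(t^*t)^m\,\mu(s)a_j\xi\|\le\gamma(t)^{2m}\gamma(s)\|\xi\| .
$$
Hence the spectral projection of $\mu(t^*t)$ for $(\gamma(t)^2,\infty)$ annihilates a total set, and so it is zero. Thus $\|\mu(t)\|\le\gamma(t)$ for all $t$. This says that $\mathrm{id}\in\mathcal F_\gamma$, a contradiction.

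**Step 2: finitely many witnesses.** Let $p$ range over projections and $\omega$ over normal states with $\omega(p)=1$. By Step 1, the open sets $\{\Phi:\omega(\Phi(p))<\delta\}$ cover $\mathcal F_\gamma$. Choose a finite subcover, given by $(p_k,\omega_k)_{k\le n}$.

The compact convex set
$$
L=\{(\omega_k(\Phi(p_k)))_{k\le n}:\Phi\in\mathcal F_\gamma\}\subset\mathbb R^n
$$
is disjoint from $[\delta,\infty)^n$. So there is a linear functional whose maximum on $L$ is strictly less than its infimum on $[\delta,\infty)^n$. Its coefficients $t_k$ must be nonnegative and not all zero. Normalizing their sum to 1 gives (1).

**Step 3: nets.** Let $(\Phi_i)$ be a net of unital maps in $\mathcal F_\gamma$. For some $k$, the inequality $\omega_k(\Phi_i(p_k))<\delta$ holds for a cofinal set of $i$. For $x=2p_k-1$ and such $i$,
$$
\omega_k(x-\Phi_i(x))=2-2\omega_k(\Phi_i(p_k))>2-2\delta .
$$
Since $\delta>0$ is arbitrary, the error is 2. ∎

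The next lemma is the standard tensor-product argument of Effros and Lance; compare [BO, Chapter 3].

**Lemma 4.2.**

*(a) If $\Phi:B\to M$ is finite-rank and CCP, then $\|\mu_\Phi(t)\|\le\|t\|_{\min}$ for all $t$.*

*(b) If $\mathrm{id}\in\mathcal F_{\min}$, then $M$ is injective.*

*Proof.* (a) Write $\Phi=\sum_{k=1}^mf_k(\cdot)b_k$ with $f_k\in B^*$ and $b_k\in M$. Then $\mu_\Phi(t)=\sum_kb_k(f_k\otimes\mathrm{id})(t)$, so $\mu_\Phi$ extends boundedly to $B\otimes_{\min}M'$. By (6) the extension is positive. Its norm is therefore $\|\Phi(1)\|\le1$.

(b) By Arveson's theorem, $\mu$ extends to a UCP map $\nu:B\otimes_{\min}B(H)\to B(H)$. The algebra $B\otimes1$ lies in the multiplicative domain of $\nu$, so $\nu(1\otimes y)\in B'=M'$ for all $y\in B(H)$. Thus $y\mapsto\nu(1\otimes y)$ is a UCP projection onto $M'$. So $M'$ is injective, and hence so is $M$. ∎

**Proof of Theorem A.** Take $B=M$ and $\gamma=\|\cdot\|_{\min}$. By Lemma 4.2, $\mathcal F_{\min}$ contains every finite-rank CCP map and does not contain the identity. Proposition 4.1 gives (1) and the statement about nets.

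Hence non-injectivity implies the ε-separation property for $\varepsilon<2$. This in turn implies the matrix ε-separation property.

Conversely, let $M$ be injective, and take normal finite-rank UCP maps $\Phi_i\to\mathrm{id}$ point-weak\*. Then $(\Phi_i\otimes\mathrm{id})(x)\to x$ weak\* for each $x\in M\bar\otimes B(L)$, since this net is bounded and converges against product functionals. So the matrix property fails for every $\varepsilon>0$. ∎

**Proof of Theorem B(i).** Take $H=L^2(M)$ and $B=M$, and identify $M'$ with $M^{\mathrm{op}}$. For a normal CP map $\theta$, let $\mathcal H_\theta=M\otimes_\theta L^2(M)$ be its Hilbert bimodule. We use two results of Okayasu, Ozawa and Tomatsu [OOT, Lemma 5 and Theorem 9, arXiv numbering].

- If $\theta$ is φ-compact, then $\mathcal H_\theta$ is strictly mixing.
- $M$ has the Haagerup approximation property if and only if $L^2(M)$ is weakly contained in a strictly mixing bimodule.

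A bimodule is strictly mixing if it is generated by bounded vectors whose coefficient operators on $L^2(M,\varphi)$ are compact. This property passes to direct sums. So $\mathcal H=\bigoplus_\theta\mathcal H_\theta$, summed over all φ-compact CCP maps $\theta$, is strictly mixing.

Let $\gamma(t)$ be the norm of $t\in M\odot M'$ acting on $\mathcal H$. If $\theta$ is φ-compact and CCP, then $\mu_\theta$ is the compression of the action on $\mathcal H_\theta$ by the contraction $\xi\mapsto1\otimes_\theta\xi$. Hence $\theta\in\mathcal F_\gamma$.

The condition $\mathrm{id}\in\mathcal F_\gamma$ says exactly that $L^2(M)$ is weakly contained in $\mathcal H$. This is excluded by the hypothesis on $M$. Proposition 4.1 finishes the proof. ∎

**Proof of Theorem B(ii).** Let $A$ be unital and non-nuclear. Take $B=A$ and $M=A^{**}$, which is non-injective. By Lemma 4.2(b), $\mathrm{id}\notin\mathcal F_{\min}$.

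Let $(\Phi_i)$ be a net of finite-rank UCP maps on $A$. Let $\Phi_0:A\to M$ be a point-weak\* cluster point, and let $\Phi:M\to M$ be its normal extension, which is UCP. Kaplansky's density theorem gives
$$
\|\Phi-\mathrm{id}\|=\sup_{x\in A,\ \|x\|\le1}\|\Phi_0(x)-x\|\le\operatorname{err}(\Phi_i).
$$
Lemma 4.2(a) and passage to the limit show that $\Phi\in\mathcal F_{\min}$. Applying Proposition 4.1 to the constant net $\Phi$ gives $\|\Phi-\mathrm{id}\|=2$. ∎

## 5. Proof of Theorem D

For a completely bounded map $\Phi:M\to M$, let $\mathcal K(\Phi)$ be the point-weak\* closed convex hull of the maps
$$
x\mapsto a\,\Phi(bxc)\,d,\qquad a,b,c,d\in M\text{ contractions}. \tag{7}
$$
It is stable under multiplying the values of a map on the left by a contraction in $M$. In the next proposition, Lemma 2.2 plays the role that the Godement mean plays in [KS].

**Proposition 5.1.** *If $\Phi:M\to M$ is completely bounded and $\|\Phi-\mathrm{id}\|\le\varepsilon<1$, then $(1-\varepsilon)\,\mathrm{id}\in\mathcal K(\Phi)$.*

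*Proof.* Let $M\subset B(H)$, and let $e$ be a projection with $N=eMe$ tame. Define $\Phi_e:N\to N$ by $\Phi_e(y)=e\Phi(y)e$. Then $\|\Phi_e-\mathrm{id}_N\|\le\varepsilon$.

Write $\Phi_e(y)=V^*\pi(y)W$ with $V,W\in B(eH,K)$. Compress to the closed span of $\pi(N)VeH$, which reduces $\pi$. We may then assume that this subspace is $K$ and that $\pi$ is unital.

Lemma 2.2 applies with $\mathcal V=\pi(N)V$, since $(\pi(y)V)^*W=\Phi_e(y^*)\in N$. Let $T$ be the resulting intertwiner, and put $g=V^*T\in N$. For $y\in N$ and an isometry $w$ of $N$,
$$
V^*\pi(y)\,\pi(w^*)Ww=\Phi_e(yw^*)w,\qquad V^*\pi(y)T=gy .
$$
So $y\mapsto gy$ is a point-weak\* limit of convex combinations of the maps $y\mapsto\Phi_e(yw^*)w$.

We draw two conclusions. First, each map $x\mapsto\Phi_e(exe\,w^*)w=e\Phi(exw^*)w$ has the form (7). Hence the map $x\mapsto g\,exe$ belongs to $\mathcal K(\Phi)$.

Second, for every isometry $w$ of $N$,
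$$
\|\Phi_e(w^*)w-e\|=\|(\Phi_e(w^*)-w^*)w\|\le\varepsilon .
$$
Hence $\|g-e\|\le\varepsilon$. So $g$ is invertible in $N$, and $(1-\varepsilon)g^{-1}$ is a contraction.

Multiplying on the left by this contraction shows that $x\mapsto(1-\varepsilon)exe$ belongs to $\mathcal K(\Phi)$. Now let $e\uparrow1$ through projections with tame corners. ∎

**Proof of Theorem D.**

*Lower bound for $M$.* Let $(\Phi_i)$ be a net of normal finite-rank maps with cb norms at most $C$ and error $\varepsilon$. We must show $\varepsilon\ge1-C/\Lambda(M)$, and we may assume $\varepsilon<1$.

Let $\mathcal G$ be the point-weak\* closure of the normal finite-rank maps of cb norm at most $C$. It is convex, compact, and stable under the operations (7). A cluster point $\Phi\in\mathcal G$ of the net is completely bounded and satisfies $\|\Phi-\mathrm{id}\|\le\varepsilon$. By Proposition 5.1,
$$
(1-\varepsilon)\,\mathrm{id}\in\mathcal K(\Phi)\subset\mathcal G .
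$$
Thus $\Lambda(M)\le C/(1-\varepsilon)$, as required.

*Lower bound for $A$.* Put $M=A^{**}$. Let $\mathcal G$ now be the point-weak\* closure, among maps $A\to M$, of the finite-rank maps $A\to A$ of cb norm at most $C$. Given a net of such maps with error $\varepsilon<1$, take a cluster point in $\mathcal G$ and let $\Phi:M\to M$ be its normal extension. Then $\Phi$ is completely bounded and $\|\Phi-\mathrm{id}\|\le\varepsilon$.

If $a,b,c,d$ are contractions in $A$, the restriction of (7) to $A$ lies in $\mathcal G$. The same then holds for contractions in $M$: use Kaplansky's theorem and the normality of $\Phi$, one variable at a time. So every element of $\mathcal K(\Phi)$ restricts to an element of $\mathcal G$.

By Proposition 5.1, $(1-\varepsilon)\,\mathrm{id}_A$ is a point-weak limit of finite-rank maps $A\to A$ of cb norm at most $C$. These maps form a convex set, so its point-weak and point-norm closures agree. Hence $\Lambda(A)\le C/(1-\varepsilon)$.

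*Upper bound in both cases.* If $\Lambda=\infty$, the zero net has error 1. Otherwise fix $\lambda>\Lambda$. Take a net $\Psi_i\to\mathrm{id}$ of finite-rank maps, normal in the von Neumann case, with $\|\Psi_i\|_{cb}\le\lambda$. Put $t=\min\{1,C/\lambda\}$. The net $(t\Psi_i)$ has cb norms at most $C$ and error $1-t$. Let $\lambda\downarrow\Lambda$. ∎

**Example.** Let $\Gamma$ be a lattice in $Sp(1,n)$ with $n\ge2$. Then $\Lambda(L\Gamma)=2n-1$ by [CH]. So the infimum of the errors of nets of normal finite-rank complete contractions on $L\Gamma$ is exactly $(2n-2)/(2n-1)$. Every net of finite-rank UCP maps on $L\Gamma$ has error 2.

## References

[BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Grad. Stud. Math. 88, AMS, 2008.

[BS] B. V. R. Bhat and K. Sumesh, *Bures distance for completely positive maps*, arXiv:1305.0111.

[CH] M. Cowling and U. Haagerup, *Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one*, Invent. Math. 96 (1989).

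[CS1] E. Christensen and A. M. Sinclair, *On von Neumann algebras which are complemented subspaces of B(H)*, J. Funct. Anal. 122 (1994).

[CS2] E. Christensen and A. M. Sinclair, *Module mappings into von Neumann algebras and injectivity*, Proc. London Math. Soc. 71 (1995).

[KR1] R. V. Kadison and J. R. Ringrose, *Derivations and automorphisms of operator algebras*, Comm. Math. Phys. 4 (1967).

[KR2] R. V. Kadison and J. R. Ringrose, *Fundamentals of the theory of operator algebras*, Vol. II, Academic Press, 1986.

[KS] J. Krajczok and A. Skalski, *Separation properties for positive-definite functions on locally compact quantum groups and for associated von Neumann algebras*, arXiv:2309.10046.

[M] A. Marrakchi, *On the weak relative Dixmier property*, arXiv:1907.00615.

[OOT] R. Okayasu, N. Ozawa and R. Tomatsu, *Haagerup approximation property via bimodules*, Math. Scand. 121 (2017); arXiv:1501.06293.

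[P] G. Pisier, *Projections from a von Neumann algebra onto a subalgebra*, Bull. Soc. Math. France 123 (1995).
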